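# All conformal minimal surfaces can be made proper simultaneously

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be any open Riemann surface and $n\ge3$. We construct a deformation of the whole space of conformal minimal immersions $M\to\mathbb R^n$ which starts at the identity and makes every immersion proper and full at every positive time. The final flux can be prescribed. Hence the inclusion of the proper nonflat immersions into all conformal minimal immersions, flat ones included, is a homotopy equivalence, whatever the topology of $M$. The same holds for holomorphic null curves. Families of dimension at most $n-5$ can be deformed to families of proper embeddings, and the complex structure may vary with the parameter.

**Keywords.** Riemann surface, proper minimal surface, null curve, h-principle, homotopy equivalence

**Mathematics Subject Classification (2020).** 53A10, 32E30, 32H02, 55P10.

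## 1. Introduction

Let $M$ be a connected open Riemann surface and $n\ge 3$. A conformal immersion $u\colon M\to\mathbb R^n$ is minimal exactly when the form $\partial u$ is holomorphic. It is *flat* if the values of $\partial u$ lie in one complex line, that is, if $u(M)$ lies in a plane. It is *full* if these values span $\mathbb C^n$. Its *flux* is the homomorphism $H_1(M,\mathbb Z)\to\mathbb R^n$ given by the periods of $2\,\mathrm{Im}\,\partial u$. The immersions with zero flux are the real parts of holomorphic null curves $M\to\mathbb C^n$. See [5] for background.

We write $\mathrm{CMI}=\mathrm{CMI}(M,\mathbb R^n)$ and $\mathrm{NC}=\mathrm{NC}(M,\mathbb C^n)$ for the spaces of conformal minimal immersions and of null curves, with the compact-open topology. The subscript $*$ stands for nonflat, and the superscripts $c$ and $p$ for complete and proper.

Forstnerič and Lárusson [12] determined the weak homotopy type of $\mathrm{CMI}_*$ and proved that $\Re\mathrm{NC}_*\hookrightarrow\mathrm{CMI}_*$ is a weak homotopy equivalence. Alarcón and Lárusson [6] proved the same for $\mathrm{CMI}^c_*\hookrightarrow\mathrm{CMI}_*$. Both papers obtain genuine homotopy equivalences when $M$ has finite topology. Less is known once flat immersions are admitted. The inclusion $\mathrm{CMI}_*\hookrightarrow\mathrm{CMI}$ is bijective on path components [4], but whether it, or $\Re\mathrm{NC}\hookrightarrow\mathrm{CMI}$, is a weak equivalence was left open; see [2, 16].

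Proper immersions exist on every $M$, by Alarcón and López [8]. Vrhovnik [16, Theorem 1.1] showed that each element of $\mathrm{CMI}_*$ can be joined within that space to a proper immersion with prescribed flux, and to a proper embedding if $n\ge5$. She asked whether $\mathrm{CMI}^p_*\hookrightarrow \mathrm{CMI}_*$ is bijective on path components, and whether it is a weak homotopy equivalence. Drinovec Drnovšek and Kališnik [10] then constructed families of proper holomorphic maps to $\mathbb C^2$ for varying complex structures. Alarcón and Forstnerič [3] constructed such families of proper minimal surfaces in $\mathbb R^3$, over compact Euclidean neighbourhood retracts. They list as open problems approximation, embeddedness, and a version of Vrhovnik's theorem for families.

Our main result deforms all immersions at once.

**Theorem 1.1.** *Let $M$ be an open Riemann surface, $n\ge3$, and $\mathfrak p\colon H_1(M,\mathbb Z)\to\mathbb R^n$ a homomorphism. There is a homotopy $H_t\colon\mathrm{CMI}\to\mathrm{CMI}$, $t\in[0,1]$, such that for every $u\in \mathrm{CMI}$:*

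- *$H_0(u)=u$;*
- *$H_t(u)$ is full and proper for all $t>0$;*
- *$\mathrm{Flux}(H_1(u))=\mathfrak p$.*

*Given a compact polyhedron $P\subset \mathrm{CMI}$ of dimension at most $n-5$, we can also arrange that $H_1(u)$ is an embedding for all $u\in P$.*

Following a single nonflat $u$ gives [16, Theorem 1.1]. The next corollary answers the above questions about weak equivalences in a stronger form, with no assumption on the topology of $M$.

**Corollary 1.2.** *All the following inclusions are homotopy equivalences:*

(a) $\mathrm{CMI}^p_*\hookrightarrow\mathrm{CMI}^c_*\hookrightarrow\mathrm{CMI}_*\hookrightarrow\mathrm{CMI}$;

(b) $\mathrm{NC}^p_*\hookrightarrow\mathrm{NC}^c_*\hookrightarrow\mathrm{NC}_*\hookrightarrow\mathrm{NC}$;

(c) $\Re\mathrm{NC}\hookrightarrow\mathrm{CMI}$ *and* $\Re\mathrm{NC}_*\hookrightarrow\mathrm{CMI}_*$.

*If $n\ge5$, the inclusion of the proper nonflat embeddings into $\mathrm{CMI}$ is $(n-5)$-connected.*

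Both statements come from an approximation theorem. Superscripts denote components of maps.

**Theorem 1.3.** *Let $B$ be a metrizable space, $Q\subset B$ a closed set, and $u_b\in\mathrm{CMI}$, $b\in B$, a continuous family. Let $K\subset M$ be compact and $\varepsilon\colon B\to(0,\infty)$ continuous. Let $P\subset B\setminus Q$ be a possibly empty countable union of compact polyhedra of dimension at most $n-5$. Then there is a continuous family $\tilde u_b\in\mathrm{CMI}$ with the following properties.*

(i) *$\tilde u_b=u_b$ for $b\in Q$.*

(ii) *$|\tilde u_b-u_b|<\varepsilon(b)$ on $K$.*

(iii) *For $b\notin Q$, the map $\tilde u_b$ is full and $\max\{\tilde u_b^1,\tilde u_b^2\}\to+\infty$ at infinity in $M$. In particular, $\tilde u_b$ is proper.*

(iv) *$\mathrm{Flux}(\tilde u_b)=\mathrm{Flux}(u_b)$, provided that the maps $u_b$, $b\notin Q$, are all nonflat or all have zero flux.*

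(v) *$\tilde u_b$ is an embedding for $b\in P$.*

Taking $B\times[0,1]$ as parameter space and $(B\times\{0\})\cup(Q\times[0,1])$ as closed subset gives the parametric h-principle with approximation for proper immersions. Theorem 7.1 extends this to varying complex structures, which is the setting of [3].

We only use deformations of the form $\partial u\mapsto e^{\xi}\partial u$, where $\xi$ takes values in a fixed Lie algebra. The approximation problems for $\xi$ are linear. Partitions of unity therefore replace the Oka principle, the parameter space can be arbitrary, and each deformation can be switched off continuously in the parameter. For flat immersions we use two further observations. The *real* period map is submersive even at a flat immersion. For null curves, where this does not suffice, a large deformation can afterwards be made small by a linear map.

Several ingredients are borrowed. Raising two coordinates alternately is the method of [8]. Its use for families, with a division of the boundary that is independent of the parameter and with the López–Ros deformation [14], follows [3]; see also [6, 10]. Period dominating sprays come from [1], and the control of periods by nowhere vanishing multipliers from [4, 7]. Lemmas 3.1 and 3.2 are explicit instances of Gromov's convex integration [13].

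**Problem 1.4.** Our proof uses the symmetries of the null quadric. Does Corollary 1.2(b) have an analogue for the other Oka cones considered in [16]?

**Organization of the paper.** Section 2 fixes conventions, and Section 3 deals with periods. In Section 4 we make a family full. Section 5 contains the inductive steps for properness and injectivity. The results stated above are proved in Section 6, and Section 7 treats varying complex structures.

## 2. Notation and preliminaries

**Null forms.** Put $z\cdot w=\sum z^kw^k$ on $\mathbb C^n$. A superscript $*$ denotes the Hermitian adjoint, $e_1,\dots,e_n$ is the standard basis, and $\mathbf 1$ is the identity matrix. Forms are measured with a fixed Riemannian metric on $M$.

A *null form* is a nowhere vanishing holomorphic $\mathbb C^n$-valued $1$-form $\phi$ on $M$ with $\phi\cdot\phi=0$. Its period homomorphism is denoted by $[\phi]$. Fix $x_0\in M$. The formulas
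$$\phi=2\partial u,\qquad u(x)=u(x_0)+\Re\int_{x_0}^x\phi$$
relate conformal minimal immersions to null forms with $\Re[\phi]=0$, and then $[\phi]=\mathrm i\,\mathrm{Flux}(u)$. When we modify $\phi$, we keep $u(x_0)$ fixed.

A continuous form is *full*, respectively *nonflat*, on an arc if its values along the arc span $\mathbb C^n$, respectively a space of dimension at least two. These are open conditions. For a null form they do not depend on the arc, by the identity principle.

Let $\mathfrak g=\mathbb C\mathbf 1\oplus\mathfrak{so}(n,\mathbb C)$. If $\phi$ is a null form and $\xi\in\mathscr O(M,\mathfrak g)$, then $e^\xi\phi$ is a null form.

**Topology of $M$.** A compact set is *Runge* if its complement has no relatively compact component. Fix an exhaustion $K_0\Subset K_1\Subset\cdots$ of $M$ by connected, smoothly bounded Runge compact domains, where $K_0$ is a disc around $x_0$.

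Every component of $K_j\setminus\mathring K_{j-1}$ meets both $bK_{j-1}$ and $bK_j$. Hence $K_j$ is a regular neighbourhood of the union of $K_{j-1}$ with finitely many disjoint arcs, possibly none, attached at both ends to $bK_{j-1}$. We call them *handles*. By an isotopy, their endpoints can be placed in any open subset of $bK_{j-1}$ that meets all its components.

A *system of cycles* is a finite or infinite sequence of piecewise smooth oriented Jordan curves $C_i$ such that every finite union of them is Runge and each $C_i$ contains a smooth arc $C_i'$ meeting no other curve of the system.

Prolonging the handles to $x_0$, one stage after another, gives a system of cycles that meet only at $x_0$. We fix it and call it the *standard system*. Its first $l_j$ curves lie in $K_j$ and form a basis of $H_1(K_j,\mathbb Z)$. For $l_{j-1}<i\le l_j$ we take $C_i'\subset C_i\setminus K_{j-1}$. The set $K_{j-1}\cup C_1\cup\dots\cup C_{l_j}$ is Runge.

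**Families.** From now on $B$ is metrizable, and families of maps or forms are jointly continuous in $b\in B$ and the other variables. We sometimes omit the index $b$. A *tolerance* is a continuous function $B\to(0,\infty)$. To *approximate* a family means to do so within any given tolerance. Immersions are approximated in the $\mathscr C^1$ sense.

Partitions of unity give the following principle.

$(\star)$ *Suppose that each $b\in B$ determines a convex set of admissible elements in a topological vector space. If continuous admissible choices exist locally on $B$, then one exists on $B$.*

In particular, a number that must be sufficiently small or sufficiently large, locally uniformly in $b$, can be chosen continuously in $b$. We use this without comment.

A *family of compact sets* is a closed set $S\subset B\times M$ whose fibres $S_b$ lie, locally in $b$, in a fixed compact set. If a strict inequality between continuous functions on $S$ holds on one fibre, it holds on all nearby fibres. The next lemma is standard; compare [11].

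**Lemma 2.1.** *Let $S$ be a family of Runge compact sets. Let $\xi\colon S\to\mathbb C^m$ be continuous, holomorphic in the interior of each fibre, and zero over a closed set $Q\subset B$. Then $\xi$ can be approximated on $S$ by families $\xi_b'\in\mathscr O(M,\mathbb C^m)$ that vanish for $b\in Q$.*

*Proof.* By Bishop's theorem [9], a continuous function on a Runge compact set that is holomorphic in the interior is a uniform limit of functions in $\mathscr O(M)$. An approximant chosen at $b_0\notin Q$ works in a neighbourhood of $b_0$ disjoint from $Q$. The zero map works near every point of $Q$. Apply $(\star)$. ∎

**Averaging.** Let $F(b,t,\tau)$ be a continuous vector-valued function on $B\times[0,1]\times\mathbb R$, $2\pi$-periodic in $\tau$, with mean $\langle F\rangle$ over $\tau$. For every tolerance $\varepsilon$ there is a continuous function $N_0$ on $B$ such that
$$\Big|\int_0^sF(b,t,Nt)\,dt-\int_0^s\langle F\rangle(b,t)\,dt\Big|<\varepsilon(b),\qquad s\in[0,1],\ N\ge N_0(b).\tag{2.1}$$
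For fixed $b$ this follows from uniform continuity. The estimate persists for nearby parameters, uniformly in $N$, because $b\mapsto F(b,\cdot,\cdot)$ is continuous in the supremum norm.

We need one particular loop. The group $SO(n,\mathbb R)$ acts irreducibly on $\mathbb C^n$. By Burnside's theorem there are $X_1,\dots,X_m\in\mathfrak{so}(n,\mathbb R)$ whose exponentials span all complex $n\times n$ matrices. Choose a polynomial $q\colon\mathbb C\to\mathfrak g$ with $q(0)=0$ and $q(k)=X_k$, and put $\Xi(\tau)=q(e^{\mathrm i\tau})$. By the identity principle the matrices $e^{\Xi(\tau)}$ also span all matrices. Together with the mean value property, this gives
$$\langle e^{\sigma\Xi}\rangle=\mathbf 1\quad(\sigma\in\mathbb R),\qquad \mathcal G(z):=\big\langle (e^{\Xi}z)(e^{\Xi}z)^*\big\rangle>0\quad(z\ne0).\tag{2.2}$$

## 3. Periods can be prescribed in families

We begin on an interval. Let $\mathscr C_0$ be the space of continuous functions $[0,1]\to\mathbb C$ that vanish at both endpoints. Suppose that the values of $f\colon[0,1]\to\mathbb C^n$ span $\mathbb C^n$. With $p(t)=t(1-t)$, the formula
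$$\rho_f(y)=p\,f^*\Big(\int_0^1p\,ff^*dt\Big)^{-1}y$$
defines a linear map $\rho_f\colon\mathbb C^n\to\mathscr C_0$. It is continuous in $f$ and satisfies $\int_0^1\rho_f(y)f\,dt=y$.

**Lemma 3.1.** *Let $f_b\colon[0,1]\to\mathbb C^n$ be a family of maps whose values span $\mathbb C^n$, let $\mu_b\in\mathscr C_0$ be a family, and let $\varepsilon$ be a tolerance. There is a family $w_b\in\mathscr C_0$, with $|e^{w_b}|\ge1/2$ and with $w_b=0$ whenever $\mu_b=0$, such that*
$$\int_0^s(e^{w_b}-1-\mu_b)f_b\,dt$$
*has norm less than $\varepsilon(b)$ for all $s$ and vanishes for $s=1$.*

Taking $\mu_b=\rho_{f_b}(y_b)$, we can in particular solve
$$\int_0^1(e^{w_b}-1)f_b\,dt=y_b\tag{3.1}$$
for any family $y_b\in\mathbb C^n$, with $w_b=0$ whenever $y_b=0$.

*Proof.* We use the loop familiar from Nash–Kuiper corrugations. The Bessel function $J_0(a)=\langle e^{\mathrm ia\cos\tau}\rangle$ decreases strictly from $1$ to $0$ on $[0,a_0]$, where $a_0$ is its first positive zero. For $\mu\in\mathbb C$ define $a(\mu)\in[0,a_0)$ by $J_0(a(\mu))=1/(1+|\mu|)$, and put
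$$\gamma(\mu,\tau)=\mu+(1+|\mu|)e^{\mathrm ia(\mu)\cos\tau}.$$
Then $|\gamma|\ge1$, $\langle\gamma\rangle=1+\mu$ and $\gamma(0,\cdot)=1$. Thus $\gamma=e^\ell$ for a continuous function $\ell$ on $\mathbb C\times\mathbb R$ with $\ell(0,\cdot)=0$.

Let $\lambda(t)=\gamma(\mu(t),Nt)$. By (2.1), for large $N=N(b)$ the function $E(s)=\int_0^s(\lambda-1-\mu)f\,dt$ is as small as we wish. So is $\delta=\rho_f(E(1))$, and we require in particular that $|\delta|<1/2$. Set
$$w(t)=\ell(\mu(t),Nt)+\operatorname{Log}\big(1-\delta(t)/\lambda(t)\big).$$
Then $e^w=\lambda-\delta$, and all the assertions follow. ∎

To control the primitive along the whole arc we also need rotations. Fix a smooth function $\beta\colon[0,1]\to[0,1]$ with $\beta(0)=0$, $\beta>0$ on $(0,1]$, and $\beta=1$ on $[1/2,1]$.

**Lemma 3.2.** *Let $f_b\colon[0,1]\to\mathbb C^n\setminus\{0\}$ be a family of maps whose values on $[3/4,1]$ span $\mathbb C^n$. Let $y_b\in\mathbb C^n$ be a family vanishing near a closed set $Q\subset B$, and let $\varepsilon$ be a tolerance. There is a family $\xi_b\colon[0,1]\to\mathfrak g$, vanishing at both endpoints and for $b\in Q$, such that*
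$$\int_0^s(e^{\xi_b}f_b-f_b)\,dt-\beta(s)y_b$$
*has norm less than $\varepsilon(b)$ for all $s$ and vanishes for $s=1$.*

*Proof.* Cut off $\beta'(t)y_b$ in a thin neighbourhood of $B\times\{0\}$. This gives a continuous map $Y(b,t)$, as close to $\beta'y_b$ in $L^1[0,1]$ as we wish, whose support misses the closed set
$$\big(B\times(\{0\}\cup[3/4,1])\big)\cup(Q\times[0,1]).$$
Choose a continuous function $\sigma(b,t)$ equal to $0$ on this set and to $1$ on the support of $Y$. Put
$$m(b,t,\tau)=\big(e^{\Xi(\tau)}f(t)\big)^*\,\mathcal G(f(t))^{-1}\,Y(b,t).$$
By (2.2), $\langle(1+m)e^{\sigma\Xi}f\rangle=f+Y$.

Let $\hat f(t)=e^{\sigma\Xi(Nt)}f(t)$ and $\mu(t)=m(b,t,Nt)$. For large $N=N(b)$, the integral $\int_0^s((1+\mu)\hat f-f)\,dt$ is uniformly close to $\beta(s)y_b$.

On $[3/4,1]$ we have $\hat f=f$. The operator $\rho_f$ of this subinterval does not depend on $Y$ or $N$. Using it, we add to $\mu$ a small function that makes the error at $s=1$ zero. For $b\in Q$ we still have $\mu=0$. Now apply Lemma 3.1 to $\hat f$ and $\mu$, and take $\xi=w\mathbf 1+\sigma\Xi(Nt)$. ∎

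The next lemma makes such deformations holomorphic. The number of periods to be controlled may be unbounded on $B$.

**Lemma 3.3.** *Assume that we are given:*

- *a family $\phi_b$ of null forms, and families $S$ and $L$ of compact sets, with each $S_b$ Runge;*
- *a continuous family of complex linear subspaces $\mathfrak h_b\subset\mathfrak g$;*
- *a continuous map $\xi\colon S\to\mathfrak g$, zero over a closed set $Q\subset B$, such that $\xi_b$ has values in $\mathfrak h_b$ and is holomorphic in the interior of $S_b$;*
- *a system of cycles $C_i$, and continuous functions $\chi_i\colon B\to[0,1]$ with locally finite supports, such that $C_i\subset S_b$ for $b\in\operatorname{supp}\chi_i$.*

*Put $\psi_b=e^{\xi_b}\phi_b$. Let $\mathfrak k$ and $\pi$ be as in one of the following cases.*

(R) *$\mathfrak k=\mathfrak g$ and $\pi=\Re$.*

(N) *$\mathfrak k=\mathfrak g$, $\pi=\mathrm{id}$, and $\psi_b$ is nonflat on $C_i'$ for $b\in\operatorname{supp}\chi_i$.*

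(F) *$\mathfrak k=\mathbb C\mathbf 1$, $\pi=\mathrm{id}$, and $\psi_b$ is full on $C_i'$ for $b\in\operatorname{supp}\chi_i$.*

*Then for every tolerance $\varepsilon$ there are families $\xi_b'\in\mathscr O(M,\mathfrak h_b)$ and $h_b\in\mathscr O(M,\mathfrak k)$, both zero for $b\in Q$, such that $|\xi'-\xi|<\varepsilon$ on $S$, $|h|<\varepsilon$ on $L$, and*
$$\pi\int_{C_i}e^{\xi_b'}e^{h_b}\phi_b=\pi\int_{C_i}\psi_b\qquad\text{whenever }\chi_i(b)=1.$$

*Proof.* Let $V=\pi(\mathbb C^n)$ and $\mathcal I(b)=\{i:b\in\operatorname{supp}\chi_i\}$. This set is finite, and $\mathcal I(b)\subset \mathcal I(b_0)$ for $b$ near $b_0$. Give $V^{\mathcal I(b)}$ the maximum of the norms of its factors. We claim that the map
$$D_b\colon\mathscr O(M,\mathfrak k)\to V^{\mathcal I(b)},\qquad D_bh=\Big(\pi\int_{C_i}e^{\xi_b}h\,\phi_b\Big)_{i\in \mathcal I(b)},$$
is surjective.

Its image is closed. By Bishop's theorem on $\bigcup_{i\in\mathcal I(b)}C_i$, the image contains the value of this expression for every continuous $h$ supported in one arc $C_i'$. Suppose that these values do not fill the $i$-th factor. Since $\mathfrak k$ is a complex subspace normalized by $e^{\xi_b}$, there is then a vector $a\ne0$, real in case (R), such that $a\cdot X\psi_b=0$ on $C_i'$ for all $X\in\mathfrak k$.

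In case (F) this contradicts fullness. In the other cases, letting $X$ range over the skew matrices shows that $\psi_b$ is parallel to $a$ along $C_i'$. In case (N) this contradicts nonflatness. In case (R) it is impossible because a nonzero real vector is not null. The claim follows.

Next we choose real linear maps $\omega_{b,i}\colon V\to\mathscr O(M,\mathfrak k)$, continuous in $b$, such that $\omega_b(\zeta)=\sum_i\omega_{b,i}\zeta_i$ satisfies
$$\|D_b\omega_b-\mathrm{id}\|<1/4\quad\text{on }V^{\mathcal I(b)}.$$
This condition is convex. A right inverse of $D_{b_0}$ satisfies it for all $b$ near $b_0$, since discarding rows and columns does not increase the norm. So $(\star)$ applies.

Choose a tolerance $r$ such that the following holds for $\zeta\in V^{\mathcal I(b)}$ with $|\zeta|\le r(b)$: we have $|\omega_b(\zeta)|<\varepsilon(b)$ on $L_b$, and the differential of $\zeta\mapsto(\pi\int_{C_i}e^{\xi_b}e^{\omega_b(\zeta)}\phi_b)_i$ is within $1/3$ of the identity.

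Approximate $\xi$ by Lemma 2.1 and project orthogonally onto $\mathfrak h_b$ to obtain $\xi_b'$. If the approximation is close enough, the map $\Phi_b$ with components
$$\Phi_{b,i}(\zeta)=\pi\int_{C_i}\big(e^{\xi_b'}e^{\omega_b(\zeta)}\phi_b-\psi_b\big)$$
satisfies $|\Phi_b(0)|\le r(b)/2$, and $\|d\Phi_b-\mathrm{id}\|\le1/2$ on the ball $|\zeta|\le r(b)$. Hence
$$\zeta\longmapsto\big(\chi_i(b)(\zeta_i-\Phi_{b,i}(\zeta))\big)_{i\in\mathcal I(b)}$$
is a contraction of this ball into itself. Let $\zeta(b)$ be its fixed point, extended by zero for $i\notin\mathcal I(b)$.

As $b\to b_0$, the vectors $\zeta(b)$ are bounded in $V^{\mathcal I(b_0)}$, and each limit point is a fixed point in the ball for $b_0$. By uniqueness, $\zeta$ is continuous. It vanishes on $Q$, where $\Phi_b(0)=0$. If $\chi_i(b)=1$, then $\Phi_{b,i}(\zeta(b))=0$. Take $h_b=\omega_b(\zeta(b))$. ∎

**Proposition 3.4.** *Let $\phi_b$ be a family of full null forms, $c_b\colon H_1(M,\mathbb Z)\to\mathbb C^n$ a family of homomorphisms, and $\varepsilon$ a tolerance. There is a family $h_b\in\mathscr O(M)$ such that:*

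(i) *$[e^{h_b}\phi_b]=c_b$;*

(ii) *$h_b=0$ whenever $[\phi_b]=c_b$;*

(iii) *for every $j$, we have $|h_b|<\varepsilon(b)$ on $K_j$ whenever $[\phi_b]=c_b$ on $H_1(K_j,\mathbb Z)$.*

*Proof.* Let $Q_j$ be the closed set of those $b$ for which $[\phi_b]=c_b$ on $H_1(K_j,\mathbb Z)$. Then $B=Q_0\supset Q_1\supset\cdots$. Starting from $\phi_0=\phi$, we construct families $\phi_j=e^{h_j}\phi_{j-1}$ with periods $c_b$ on $H_1(K_j,\mathbb Z)$, such that $h_j=0$ over $Q_j$ and $|h_j|<2^{-j}\varepsilon$ on $K_{j-1}$.

Use the standard system. On each arc $C_i'$ with $l_{j-1}<i\le l_j$, write $\phi_{j-1}=f\,dt$ and solve (3.1) with $y=c(C_i)-\int_{C_i}\phi_{j-1}$. This vector vanishes over $Q_j$, since $\phi_{j-1}=\phi$ there. Extend $w$ by zero to $S=K_{j-1}\cup C_1\cup\dots\cup C_{l_j}$. Lemma 3.3(F), with $\xi=w\mathbf 1$, $\mathfrak h_b=\mathbb C\mathbf 1$ and $\chi_1=\dots=\chi_{l_j}=1$, gives the required $h_j$.

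The sum $h=\sum_jh_j$ converges locally uniformly on $B\times M$ and has the stated properties. ∎

## 4. Every family is close to a family of full immersions

For real $s\ge0$ put $K_s=K_{\lfloor s\rfloor}$. Let $\kappa\colon B\to[1,\infty)$ be continuous. The sets $K_{\kappa(b)}$ form a family of compact sets, denoted by $K_\kappa$.

**Proposition 4.1.** *Every family $u_b\in\mathrm{CMI}$ can be approximated on $K_\kappa$ by families of full conformal minimal immersions $M\to\mathbb R^n$. The flux can be kept fixed if all $u_b$ are nonflat, or if all have zero flux.*

In this section we use the standard system of cycles. For $l_{j-1}<i\le l_j$ we choose $\chi_i$ equal to $1$ where $\kappa\ge j$ and to $0$ where $\kappa\le j-1$. The supports are locally finite, and $C_i\subset K_{\kappa(b)+1}$ for $b\in\operatorname{supp}\chi_i$.

**Lemma 4.2.** *Every family $\phi_b$ of null forms can be approximated on $K_\kappa$ by families of full null forms with the same real periods on $H_1(K_{\kappa(b)},\mathbb Z)$. If all $\phi_b$ are nonflat, the complex periods on this group can be preserved.*

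*Proof.* Choose smooth arcs $A_j\subset\mathring K_{j+1}\setminus K_j$, parametrized by $[0,1]$, and write $\phi=f\,dt$ on $A_j$. By (2.1) and (2.2), the matrix
$$\int_0^1\big(e^{\Xi(Nt)}f\big)\big(e^{\Xi(Nt)}f\big)^*dt$$
is positive definite for a sufficiently large continuous function $N=N_j(b)$. Thus $e^{\Xi(N_jt)}\phi$ is full on $A_j$.

Let $S_b$ be the disjoint union of $K_{\kappa(b)+1}$ and the arcs $A_j$ with $\kappa(b)+1\le j\le\kappa(b)+2$. There is at least one such arc. Put $\xi_b=0$ on $K_{\kappa(b)+1}$ and $\xi_b=\Xi(N_j(b)t)$ on $A_j$. These pieces form a locally finite collection of disjoint closed subsets of $B\times M$, so $\xi$ is continuous on $S$. Apply Lemma 3.3 with $L=S$, in case (R) or (N). For a small tolerance the resulting forms are full. ∎

**Lemma 4.3.** *Suppose that $M$ is not simply connected. Every family $\phi_b$ of exact null forms can be approximated on $K_\kappa$ by families of nonflat null forms whose periods vanish on $H_1(K_{\kappa(b)},\mathbb Z)$.*

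*Proof.* Let $\varepsilon$ be a tolerance. After increasing $\kappa$, we may assume that $\chi_1\equiv1$.

*Step 1: Coordinates.* Let $v=v_b$ be the value of $\phi_b$ on a fixed nonzero tangent vector at $x_0$, divided by its norm. Then $v\cdot v=0$ and $v\cdot\bar v=1$. We have a Hermitian orthogonal splitting
$$\mathbb C^n=\mathbb Cv\oplus W\oplus\mathbb C\bar v,\qquad W=\{z:z\cdot v=z\cdot\bar v=0\}\neq0,$$
which is continuous in $b$. The bilinear form is nondegenerate on $W$. Put $W'=W\oplus\mathbb C\bar v$.

For $y\in W$ define $\nu(y)\in\mathfrak{so}(n,\mathbb C)$ by $\nu(y)z=(z\cdot\bar v)y-(z\cdot y)\bar v$. These matrices commute, their exponentials preserve the $v$-coordinate, and
$$e^{\nu(y)}v=v+y-\tfrac12(y\cdot y)\bar v.$$
Every null vector with $v$-coordinate $a\ne0$ equals $ae^{\nu(y)}v$ for a unique $y\in W$.

Let $\alpha=\phi\cdot\bar v$ be the $v$-coordinate of $\phi$. Let $U\subset B$ be the open set of those $b$ for which $\alpha\ne0$ and $|\phi-\alpha v|<\varepsilon(b)/2$ everywhere on $K_{\kappa(b)+1}$. It contains the closed set $Z$ of parameters for which $\phi_b$ is flat. Choose a continuous $\sigma\colon B\to[0,1]$ with support in $U$ and equal to $1$ on $Z$.

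*Step 2: A deformation along the cycles.* Fix $i$ and let $b\in U\cap\operatorname{supp}\chi_i$. On $C_i'$ write $\phi=f\,dt$, where $f=a(t)e^{\nu(y(t))}v$. Let $w_k$ be the orthogonal projection of $e_k$ onto $W$. With $p(t)=t(1-t)$, put
$$\eta_0(t,\tau)=\sigma(b)\,p(t)\sum_{k=1}^ne^{\mathrm ik\tau}w_k .$$
Define linear maps $\Lambda(t,\tau)\colon W\to W'$ by
$$\Lambda\eta=\nu(\eta)e^{\nu(\eta_0)}f=a\,\big(\eta-((y+\eta_0)\cdot\eta)\,\bar v\big).$$
The image of $\Lambda$ is a hyperplane in $W'$, and different values of $y+\eta_0$ give different hyperplanes. The map $y+\eta_0$ is not constant: if $\sigma(b)>0$ it depends on $\tau$, and if $\sigma(b)=0$ then $\phi_b$ is nonflat. Therefore
$$\mathcal A=\int_0^1p\,\langle\Lambda\Lambda^*\rangle\,dt$$
is invertible on $W'$.

For $\zeta\in W'$ put $\eta_\zeta=\eta_0+p\Lambda^*\zeta$ and
$$\Psi_N(\zeta)=\int_0^1\big(e^{\nu(\eta_\zeta(t,Nt))}f-f\big)\,dt\in W'.$$
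This is a polynomial of degree at most two in $\zeta$. By (2.1), its coefficients approximate those of the polynomial $\Psi_\infty$ obtained by averaging over $\tau$. Since $\eta_0$ contains only positive frequencies, $\Psi_\infty(0)=0$. Also $d\Psi_\infty(0)=\mathcal A$.

We can thus choose first a tolerance $r$ and then a continuous $N(b)$ such that $\mathrm{id}-\mathcal A^{-1}\Psi_N$ maps the ball $|\zeta|\le r(b)$ into itself, with differential of norm at most $1/2$. Its fixed point $\zeta(b)$ is continuous in $b$ and is a zero of $\Psi_N$. It vanishes when $\sigma(b)=0$.

Set $\xi_b(t)=\nu(\eta_{\zeta(b)}(t,Nt))$ on $C_i'$. It vanishes at the endpoints, and $e^{\xi}\phi$ has the same integral over $C_i'$ as $\phi$. Moreover, $e^\xi\phi$ is nonflat on $C_i'$. Otherwise $y(t)+\eta_{\zeta(b)}(t,Nt)$ would be a constant $y_0$, and the invertible map $d\Psi_N(\zeta(b))$ would take values in the hyperplane $\{\eta-(y_0\cdot\eta)\bar v:\eta\in W\}$.

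Extend $\xi$ by zero to the rest of $S_b=\bigcup_{i\in\mathcal I(b)}C_i$ and to all $b\notin U$. Apply Lemma 3.3(N) with $\mathfrak h_b=\nu(W)$, $Q=\{\sigma=0\}$ and $L=K_{\kappa+1}$. We obtain null forms $\phi'=e^{\xi'}e^h\phi$ whose periods vanish on $H_1(K_{\kappa(b)},\mathbb Z)$ and which equal $\phi$ where $\sigma=0$. For a close approximation they are nonflat on $C_1'$.

Although $\xi'$ may be very large on $K_\kappa$, the $v$-coordinate of $\phi'$ is $\alpha'=(e^h\phi)\cdot\bar v$. So we can ensure that $|\alpha'-\alpha|<\varepsilon/4$ on $K_\kappa$.

*Step 3: Rescaling.* For $0<s\le1$, let $\Delta_s$ act on $\mathbb Cv$, $W$ and $\mathbb C\bar v$ by the factors $1$, $s$ and $s^2$. It multiplies $z\cdot z$ by $s^2$. Hence it preserves null forms, nonflatness, and the vanishing of periods.

Choose a continuous $s\colon B\to(0,1]$ equal to $1$ outside $U$, and so small on $\operatorname{supp}\sigma$ that $|\Delta_s\phi'-\alpha'v|<\varepsilon/4$ on $K_\kappa$ for those parameters. For them, $|\Delta_s\phi'-\phi|<\varepsilon$ on $K_\kappa$. For $b\in U\setminus\operatorname{supp}\sigma$ we have $\phi'=\phi$ and $|\Delta_s\phi-\phi|\le|\phi-\alpha v|<\varepsilon$ on $K_\kappa$. Outside $U$ nothing has changed. The family $\Delta_s\phi'$ proves the lemma. ∎

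*Proof of Proposition 4.1.* Let $\phi_b=2\partial u_b$. Approximate it by full forms $\phi_b'$ using Lemma 4.2, apply Proposition 3.4 to $\phi'_b$ with $c_b=\mathrm i\,\mathrm{Im}[\phi_b']$, and integrate. If all $u_b$ are nonflat, preserve the complex periods in Lemma 4.2 and take $c_b=[\phi_b]$.

If all fluxes vanish, we may assume that $M$ is not simply connected, since otherwise there is no flux to control. Apply Lemma 4.3, then Lemma 4.2 with complex periods, and then Proposition 3.4 with $c_b=0$. ∎

## 5. The inductive steps for properness and injectivity

A *marking* of $K_j$ is a pair $I=(I^1,I^2)$ of finite unions of closed arcs such that $I^1\cup I^2=bK_j$ and $I^1\cap I^2$ contains an arc in each component of $bK_j$. A map $u$ *exceeds $r$ on $I$* if $u^k>r$ on $I^k$ for $k=1,2$. Markings do not depend on the parameter.

**Proposition 5.1.** *Let $K=K_{j-1}$ and $L=K_j$, let $I$ be a marking of $K$, and let $r\le R$ be real numbers. Let $B'\subset B''$ and $Q$ be closed subsets of $B$ with $B''\cap Q=\varnothing$. Let $u_b\in\mathrm{CMI}$ be a family of full immersions that exceed $r$ on $I$ for $b\in B'$.*

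*Then there is a marking $\tilde I$ of $L$ such that $u_b$ can be approximated on $K$ by families of full immersions $\tilde u_b\in\mathrm{CMI}$ satisfying:*

(i) *$\mathrm{Flux}(\tilde u_b)=\mathrm{Flux}(u_b)$ for all $b$, and $\tilde u_b=u_b$ for $b\in Q$;*

(ii) *$\tilde u_b$ exceeds $R$ on $\tilde I$ for $b\in B''$;*

(iii) *$\max\{\tilde u_b^1,\tilde u_b^2\}>r$ on $L\setminus\mathring K$ for $b\in B'$.*

*Proof.* Choose the handles from $K$ to $L$ with endpoints in $I^1\cap I^2$, and let $E$ be their union. Choose a finite set $V\subset I^1\cap I^2$ containing these endpoints, the boundary points of $I^1$ and $I^2$ in $bK$, and at least two points of each component of $bK$. Every arc into which $V$ divides $bK$ lies in $I^1$ or in $I^2$.

Join the points of $V$ to $bL$ by smooth arcs across the collar $L\setminus(K\cup E)$, disjoint except at their initial points. Use two arcs at each endpoint of a handle, one on each side of the handle, and one arc at every other point of $V$. This divides $L\setminus\mathring K$ into finitely many closed discs, called *cells*.

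Identify each cell $\Omega$ with $[-2,2]\times[0,1]$, smoothly away from the corners. Its bottom side is a handle or an arc of $bK$, its vertical sides are two of the new arcs, and its top side is $\Omega\cap bL$. Give $\Omega$ a *type* $k\in\{1,2\}$ such that $\Omega\cap K\subset I^k$. In the top side put
$$G_\Omega=(-1,1)\times\{1\},\qquad G_\Omega'=[-3/2,3/2]\times\{1\}.$$
Fix a system of cycles in $K\cup E$ that is a basis of $H_1(L,\mathbb Z)$, with $C_i'\subset K$.

We modify the family finitely many times, always in the following way. Let $\phi=2\partial u$ be the current family. We specify Runge compact sets $S_b$ with $K\cup E\subset S_b\subset L$, and a map $\xi$ on $S$ with values in a subspace $\mathfrak h\subset\mathfrak g$. This map vanishes on $K$ and over $Q$, and $e^\xi\phi$ has the same integrals over the cycles as $\phi$. Lemma 3.3(F) gives null forms with these same integrals. They are close to $\phi$ on $K$, hence full. Proposition 3.4 with $c_b=[\phi_b]$ then gives full immersions $\hat u_b\in\mathrm{CMI}$ satisfying (i), with
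$$2\partial\hat u=e^he^{\xi'}\phi.\tag{5.1}$$
Here $\xi'$ has values in $\mathfrak h$ and is as close to $\xi$ on $S$ as we wish. The function $h$ is scalar and is as small as we wish *on all of $L$*.

*Step 1: The edges.* Let $S=K\cup\bigcup_\Omega(b\Omega\setminus G_\Omega)$. This set is Runge, because the interior of each cell is connected to $M\setminus L$ through $G_\Omega$.

Take a short initial arc of each vertical side, and of both ends of each handle. Parametrize these arcs by $[0,1]$, starting in $V$. Define a continuous function $\hat\beta$ on $S$ to be $0$ on $K$, $\beta(t)$ on these short arcs, and $1$ elsewhere.

We have $\hat\beta>0$ off $K$. For a cell of type $k$ and $b\in B'$, we have $u_b^k>r$ on $\Omega\cap K$. Hence there is a continuous $T\colon B\to[0,\infty)$, zero near $Q$, such that $g_b=u_b+T(b)\hat\beta\,(e_1+e_2)$ satisfies, for every cell $\Omega$ of type $k$,
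$$g_b^k>r\ \text{ on }b\Omega\setminus G_\Omega\quad(b\in B'),\qquad g_b^k>R\ \text{ on }(\Omega\cap bL)\setminus G_\Omega\quad(b\in B'').\tag{5.2}$$

Apply Lemma 3.2 on each short arc with $y_b=T(b)(e_1+e_2)$, and extend $\xi$ by zero to $S$. The form $e^\xi\phi-\phi$ has a single-valued primitive on $S$, close to $T\hat\beta\,(e_1+e_2)$. In particular, the integrals over the cycles are unchanged. Modification (5.1), with $\mathfrak h=\mathfrak g$, gives a family uniformly close to $g_b$ on $S$. It satisfies (5.2), and we denote it again by $u_b$.

*Step 2: One cell.* Let $\Omega$ have type $1$; for type $2$ interchange the first two coordinates. By (5.2) there is a tolerance $\delta\le1/2$ such that, with
$$D_b=[-2+\delta(b),\,2-\delta(b)]\times[\delta(b),1]\supset G_\Omega',$$
we have $u_b^1>r$ on $\overline{\Omega\setminus D_b}$ for $b\in B'$. Let $\gamma_b$ be the arc $t\mapsto(0,\delta(b)t)$, $t\in[0,1]$, and put
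$$S_b=\overline{L\setminus\Omega}\cup\gamma_b\cup D_b.$$
The set $L\setminus S_b$ consists of two strips, both reaching $bL$. So $S$ is a family of Runge compact sets.

Let $\Theta\in\mathfrak{so}(n,\mathbb C)$ be given by $\Theta z=\mathrm i(z^3e_2-z^2e_3)$. The López–Ros transformation $e^{w\Theta}$ multiplies $z^2\pm\mathrm iz^3$ by $e^{\pm w}$ and fixes the other coordinates.

Write $\phi=f\,dt$ on $\gamma_b$, and put $f^\pm=(f^2\pm\mathrm if^3)/2$. Solve (3.1) with $y_b=2T'(b)e_2$, where $T'\ge0$ is continuous and vanishes on $Q$. Put $\xi=w\Theta$ on $\gamma_b$ and $\xi=0$ elsewhere on $S_b$. The cycles lie in $\overline{L\setminus\Omega}$, so their integrals are unchanged. The second component of $\int_{\gamma_b}(e^\xi\phi-\phi)$ is
$$\int_0^1(e^w-1)f^+dt+\int_0^1(e^{-w}-1)f^-dt .$$
The first term equals $T'$. Since $|e^{-w}|\le2$, the second has modulus at most $3\int_0^1|f^-|\,dt$, whatever $T'$ is. Choose $T'$ so large that
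$$u_b^2+T'(b)-3\int_0^1|f_b^-|\,dt>R\quad\text{on }D_b\quad(b\in B'').$$

Now perform modification (5.1) with $\mathfrak h=\mathbb C\Theta$. Integrating within $S_b$, we see that $\hat u_b$ is close to $u_b$ on $\overline{L\setminus\Omega}$, and that $\hat u_b^2>R$ on $D_b$ for $b\in B''$. The first component of (5.1) is $e^h\phi^1$. Thus $\hat u_b^1$ is close to $u_b^1$ on all of $L$, including the two strips. For a close approximation we get
$$\begin{aligned}&\max\{\hat u_b^1,\hat u_b^2\}>r\ \text{ on }\Omega&&(b\in B'),\\ &\hat u_b^1>R\ \text{ on }(\Omega\cap bL)\setminus G_\Omega,\qquad\hat u_b^2>R\ \text{ on }G_\Omega'&&(b\in B'').\end{aligned}\tag{5.3}$$

*Step 3: Conclusion.* Apply Step 2 to the cells one after another. When $\Omega$ is treated, $K$ and all other cells lie in $\overline{L\setminus\Omega}$. So we can preserve (5.2) for the cells not yet treated and (5.3) for those already treated. The final family satisfies (i) and (iii).

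For each cell of type $k$, put $(\Omega\cap bL)\setminus G_\Omega$ into $\tilde I^k$ and $G_\Omega'$ into $\tilde I^{3-k}$. This defines a marking of $L$ for which (ii) holds. ∎

**Lemma 5.2.** *Let $u_b\in\mathrm{CMI}$ be a family of full immersions. Let $P\subset B$ be a compact polyhedron of dimension $d\le n-5$, disjoint from a closed set $Q$. Then $u_b$ can be approximated on $K=K_j$ by families of full immersions in $\mathrm{CMI}$ that have the same flux, are unchanged over $Q$, and are injective on $K$ for $b\in P$.*

*Proof.* Let $L=K_{j+1}$ and $\phi=2\partial u$. There is a compact set $Y\subset K\times K$, disjoint from the diagonal, which contains all double point pairs in $K$ of every map sufficiently $\mathscr C^1$-close on $L$ to some $u_b$ with $b\in P$.

For $b\in P$ and $(x,x')\in Y$, the linear map
$$\mathscr O(M)\ni h\longmapsto\Big([h\phi_b]\big|_{H_1(L,\mathbb Z)},\ \int_x^{x'}h\phi_b\Big)$$
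is surjective, for any choice of path in $L$. To see this, move the standard cycles of $L$ by an isotopy so that they are based at $x'$ and miss $x$. Join $x$ to their union (or to $x'$, if there are no cycles) by an arc. The resulting graph is Runge, and the surjectivity argument of Lemma 3.3(F) applies. By compactness, all these maps remain surjective on one finite-dimensional subspace $\mathcal H\subset\mathscr O(M)$. Put $m=\dim_{\mathbb R}\mathcal H$.

For $h\in\mathcal H$ let $\mathcal P_b(h)=[(e^h-1)\phi_b]|_{H_1(L,\mathbb Z)}$. For $b$ near $P$, choose a right inverse of $d\mathcal P_b(0)$ continuously in $b$, and use it to correct each small $\zeta\in\mathcal H$. The implicit function theorem gives a neighbourhood $U\subset B\setminus Q$ of $P$, a ball $O\subset\mathcal H$ around $0$, and a family of holomorphic maps $h_b\colon O\to\mathcal P_b^{-1}(0)$, $b\in U$. Here $h_b(0)=0$, and $dh_b(0)$ is a projection onto $\ker d\mathcal P_b(0)$.

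The form $e^{h_b(\zeta)}\phi_b$ integrates to an immersion $u_{b,\zeta}$ on $L$. After shrinking $U$ and $O$, these maps are as close to $u_b$ as required, and
$$O\ni\zeta\longmapsto u_{b,\zeta}(x')-u_{b,\zeta}(x)\in\mathbb R^n$$
is a submersion for all $b\in P$ and $(x,x')\in Y$. Hence the set
$$\Sigma=\{(b,\zeta)\in P\times O: u_{b,\zeta}\text{ is not injective on }K\}$$
is closed in $P\times O$, and each fibre $\Sigma_b$ lies in a smooth image of a manifold of dimension $m+4-n\le m-d-1$.

We now find a continuous map $\zeta\colon P\to O$ whose graph misses $\Sigma$, by a selection argument in the spirit of [15]. For $k=0,\dots,d$ we construct a finite collection $\mathcal F_k$ of closed sets whose interiors cover $P$, and points $z_F\in O$ for $F\in\mathcal F_k$, with this property: if $b$ belongs to sets $F_1,\dots,F_s$ from distinct collections, then the convex hull of $z_{F_1},\dots,z_{F_s}$ misses $\Sigma_b$.

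Suppose that $\mathcal F_0,\dots,\mathcal F_{k-1}$ are constructed, and fix $b\in P$. The sets containing $b$ give finitely many such hulls, of dimension at most $k-1$. If the cone with vertex $z$ over one of them meets $\Sigma_b$, then $z=z'+t(z''-z')$ with $z'$ in that hull, $z''\in\Sigma_b$ and $t\ge1$. These points $z$ depend on at most $(k-1)+(m-d-1)+1<m$ parameters, so they form a null set. Choose $z\in O$ outside this set and outside $\Sigma_b$.

Take a closed neighbourhood $F$ of $b$ that meets only those earlier sets which contain $b$. Take it so small that $z$ and all these cones miss $\Sigma_{b'}$ for $b'\in F$. Put $z_F=z$. Finitely many such neighbourhoods form $\mathcal F_k$.

Triangulate $P$ finely and take the barycentric subdivision. For the barycentre of each $k$-simplex, choose $F\in\mathcal F_k$ containing its closed star, and send this barycentre to $z_F$. The vertices of a simplex of the subdivision have distinct values of $k$. So the piecewise linear extension $\zeta$ has its graph outside $\Sigma$.

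Extend $\zeta$ to a continuous map $B\to O$ with support in $U$. Finally, apply Proposition 3.4 with $c_b=[\phi_b]$ to the forms $e^{h_b(\zeta(b))}\phi_b$, understood as $\phi_b$ outside $U$. The correction is arbitrarily small on $L$, so injectivity on $K$ persists. ∎

## 6. Proofs of the main results

*Proof of Theorem 1.3.* Choose a continuous $\kappa\colon B\setminus Q\to[1,\infty)$ with $K\subset K_{\kappa(b)}$. If $Q\ne\varnothing$, fix a metric on $B$ and arrange that $\kappa(b)\ge1/\operatorname{dist}(b,Q)$ and $\varepsilon(b)\le\operatorname{dist}(b,Q)$ on $B\setminus Q$. Any family on $B\setminus Q$ that is $\varepsilon$-close to $u_b$ on $K_\kappa$ then extends continuously to $B$ by $u_b$ on $Q$. We may therefore replace $B$ by $B\setminus Q$, provided that we approximate on $K_\kappa$.

Proposition 4.1 gives a family of full immersions $u_{0,b}$ within $\varepsilon/2$ of $u_b$ on $K_\kappa$, with the same flux under either hypothesis in (iv). Write $P=\bigcup_{m\ge1}P_m$, where each $P_m$ is a compact polyhedron of dimension at most $n-5$. Put $B_j=\{\kappa\le j-1\}$ and $\varepsilon_0=\min\{\varepsilon,1\}/4$, and take any marking $I_0$ of $K_0$. Note that $B_0=\varnothing$.

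For $j\ge1$ we construct a family of full immersions $u_{j,b}\in\mathrm{CMI}$ with the flux of $u_{0,b}$, a marking $I_j$ of $K_j$, and a tolerance $\varepsilon_j<\varepsilon_{j-1}/2$, such that:

$(1_j)$ $u_{j,b}$ is within $\varepsilon_{j-1}(b)$ of $u_{j-1,b}$ in $\mathscr C^1(K_{j-1})$, and equals it if $\kappa(b)\ge j$.

$(2_j)$ $u_{j,b}$ exceeds $j$ on $I_j$ for $b\in B_j$.

$(3_j)$ $\max\{u_{j,b}^1,u_{j,b}^2\}>j-1$ on $K_j\setminus\mathring K_{j-1}$ for $b\in B_{j-1}$.

$(4_j)$ $u_{j,b}$ is injective on $K_j$ if $b\in P_m$ for some $m\le j$ with $P_m\subset B_j$.

$(5_j)$ Every harmonic map within $2\varepsilon_j(b)$ of $u_{j,b}$ in $\mathscr C^1(K_j)$ is a full immersion on $K_j$, and is injective there if $b$ is as in $(4_j)$.

For the inductive step, apply Proposition 5.1 with $r=j-1$, $R=j$, $B'=B_{j-1}$, $B''=B_j$ and $Q=\{\kappa\ge j\}$. This gives $(1_j)$–$(3_j)$. Finitely many applications of Lemma 5.2, with the same $Q$ and small tolerances, add $(4_j)$. Then choose $\varepsilon_j$ to satisfy $(5_j)$.

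By $(1_j)$, the limit $\tilde u_b=\lim_ju_{j,b}$ exists locally uniformly on $B\times M$, together with first derivatives. It lies within $2\varepsilon_j$ of $u_{j,b}$ on $K_j$. By $(5_j)$ it is a full conformal minimal immersion, injective for $b\in P$. Its flux is that of $u_{0,b}$.

Step $j$ changes the map only if $\kappa(b)<j$, and then $K_{\kappa(b)}\subset K_{j-1}$. Hence $\tilde u_b$ is within $\varepsilon/2+2\varepsilon_0\le\varepsilon$ of $u_b$ on $K_{\kappa(b)}$.

Finally, each $b$ lies in $B_{j-1}$ for all large $j$. For those $j$, condition $(3_j)$ gives $\max\{\tilde u_b^1,\tilde u_b^2\}>j-2$ on $K_j\setminus\mathring K_{j-1}$. This proves (iii). ∎

*Proof of Theorem 1.1.* The space $B=\mathrm{CMI}\times[0,1]$ is metrizable. Apply Theorem 1.3 to the family $(u,t)\mapsto u$, with $Q=\mathrm{CMI}\times\{0\}$. This gives a homotopy $H_t'$ starting at the identity, with $H'_t(u)$ full for $t>0$.

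Put $\lambda(t)=\max\{0,2t-1\}$. Apply Proposition 3.4 over $B\setminus Q$ to $2\partial H_t'(u)$, with
$$c_{(u,t)}=\mathrm i\big((1-\lambda(t))\,\mathrm{Flux}(H_t'(u))+\lambda(t)\,\mathfrak p\big).$$
After integration we get a homotopy that equals $H_t'$ for $t\le1/2$, is full for $t>0$, and has flux $\mathfrak p$ at $t=1$. Apply Theorem 1.3 to it, with the same $Q$ and with the polyhedron $P\times\{1\}$. By (iv) the flux is preserved, and the result is the required homotopy. ∎

*Proof of Corollary 1.2.* (a) Let $X\subset\mathrm{CMI}$ be any subspace containing all full proper immersions. Then $H_1$ maps $\mathrm{CMI}$ into $X$, and every $H_t$ maps $X$ into $X$. So $H_1$ is a homotopy inverse of $X\hookrightarrow\mathrm{CMI}$. Inclusions between two such subspaces are then homotopy equivalences as well.

(b) Apply Theorem 1.3 with $B=\Re\mathrm{NC}\times[0,1]$ and $Q=\Re\mathrm{NC}\times\{0\}$. By (iv) we get a deformation of $\Re\mathrm{NC}$ within itself that is full and proper at positive times. The map $F\mapsto(\Re F,\mathrm{Im}\,F(x_0))$ is a homeomorphism $\mathrm{NC}\to\Re\mathrm{NC}\times\mathbb R^n$, and $F$ is proper if $\Re F$ is. Now argue as in (a).

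(c) By the preceding arguments, the full immersions in each of the four spaces are included in it by a homotopy equivalence. Proposition 3.4, with $c_{(u,t)}=\mathrm i(1-t)\mathrm{Flux}(u)$, gives a strong deformation retraction of the full elements of $\mathrm{CMI}$ onto those of $\Re\mathrm{NC}$. This proves (c).

For the last assertion, consider a map from the closed ball $D^k$, $k\le n-5$, to $\mathrm{CMI}$ that sends $bD^k$ to proper nonflat embeddings. Apply Theorem 1.3 with
$$B=D^k\times[0,1],\qquad Q=(D^k\times\{0\})\cup(bD^k\times[0,1]),\qquad P=\mathring D^k\times\{1\}.$$
This deforms the map, relative to $bD^k$, into the proper nonflat embeddings. ∎

## 7. Varying complex structures

Now let $M$ be a connected smooth open oriented surface. Let $J_b$, $b\in B$, be complex structures on $M$ that depend continuously on $b$ in the local $\mathscr C^\alpha$ topology, where $0<\alpha<1$. Families of immersions are required to be continuous in the local $\mathscr C^1$ topology.

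**Theorem 7.1.** *Let $B$ be metrizable. Theorem 1.3 holds for families of $J_b$-conformal minimal immersions $u_b\colon M\to\mathbb R^n$.*

*Moreover, for every family of homomorphisms $\mathfrak p_b\colon H_1(M,\mathbb Z)\to\mathbb R^n$ there is a homotopy $u_{b,t}$ of $J_b$-conformal minimal immersions such that $u_{b,0}=u_b$, the map $u_{b,t}$ is full and projects properly to $\mathbb R^2$ for $t>0$, and $\mathrm{Flux}(u_{b,1})=\mathfrak p_b$.*

*Proof.* We use two results of Forstnerič.

- Let $D\Subset M$ be a smoothly bounded domain and $b_0\in B$. For $b$ near $b_0$ there is a continuous family of $(J_b,J_{b_0})$-holomorphic diffeomorphisms $\Phi_b$ from $D$ onto domains in $M$ [11, Corollary 4.5]. After shrinking $D$ and composing with $\Phi_{b_0}^{-1}$, we may assume that $\Phi_{b_0}$ is the inclusion.
- Over a paracompact Hausdorff parameter space, a continuous family of $J_b$-holomorphic functions near a Runge compact set can be approximated on that set, within any tolerance, by continuous families of $J_b$-holomorphic functions on $M$ [11, Theorem 1.1].

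Let $g$ be a $J_{b_0}$-holomorphic function on $M$. Applying the second result to $g\circ\Phi_b$, and cutting off in $b$, gives a family $g_b$, $b\in B$, of $J_b$-holomorphic functions on $M$ such that $g_{b_0}$ is as close to $g$ as we wish on a given compact set.

In Sections 2–6, a holomorphic function chosen for one parameter is used for other parameters in only three places: in Lemma 2.1, in the choice of $\omega$ in Lemma 3.3, and in the choice of $\mathcal H$ in Lemma 5.2. Each time, finitely many functions are subject to an open condition on a compact set, so they can be replaced by families $g_b$ as above. In Lemma 5.2, $\mathcal H$ becomes the space of coefficients of finitely many such families. Partitions of unity in $b$ preserve $J_b$-holomorphicity.

All other steps use only the topology of $M$, the joint continuity of the forms $\phi_b=du_b-\mathrm i\,du_b\circ J_b$, and function theory on one surface $(M,J_b)$ at a time. They are unchanged. The second assertion follows as in the proof of Theorem 1.1, with $B\times[0,1]$ as parameter space. ∎

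**Remark 7.2.** An initial family $u_b$ exists as soon as there is a family $\theta_b$ of nowhere vanishing $J_b$-holomorphic $1$-forms. Indeed, apply Lemma 4.2 and Proposition 3.4 to $(e_1+\mathrm ie_2)\theta_b$. Such forms exist when $B$ is a compact Euclidean neighbourhood retract [11, Theorem 7.1]. Thus Theorem 7.1 also contains the existence theorem [3, Theorem 1.1], and extends it to all $n\ge3$.

## References

[1] A. Alarcón and F. Forstnerič, *Null curves and directed immersions of open Riemann surfaces*, Invent. Math. 196 (2014).

[2] A. Alarcón and F. Forstnerič, *New complex analytic methods in the theory of minimal surfaces: a survey*, J. Aust. Math. Soc. 106 (2019).

[3] A. Alarcón and F. Forstnerič, *Families of proper minimal surfaces*, arXiv:2605.19883.

[4] A. Alarcón, F. Forstnerič and F. J. López, *Every meromorphic function is the Gauss map of a conformal minimal surface*, J. Geom. Anal. 29 (2019).

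[5] A. Alarcón, F. Forstnerič and F. J. López, *Minimal Surfaces from a Complex Analytic Viewpoint*, Springer, 2021.

[6] A. Alarcón and F. Lárusson, *A strong parametric h-principle for complete minimal surfaces*, J. Geom. Anal. 35 (2025).

[7] A. Alarcón and F. Lárusson, *The space of Gauss maps of complete minimal surfaces*, arXiv:2205.10790.

[8] A. Alarcón and F. J. López, *Minimal surfaces in $\mathbb R^3$ properly projecting into $\mathbb R^2$*, J. Differential Geom. 90 (2012).

[9] E. Bishop, *Subalgebras of functions on a Riemann surface*, Pacific J. Math. 8 (1958).

[10] B. Drinovec Drnovšek and J. Kališnik, *Families of proper holomorphic maps*, arXiv:2511.11188.

[11] F. Forstnerič, *Runge and Mergelyan theorems on families of open Riemann surfaces*, arXiv:2412.04608.

[12] F. Forstnerič and F. Lárusson, *The parametric h-principle for minimal surfaces in $\mathbb R^n$ and null curves in $\mathbb C^n$*, Comm. Anal. Geom. 27 (2019).

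[13] M. Gromov, *Partial Differential Relations*, Springer, 1986.

[14] F. J. López and A. Ros, *On embedded complete minimal surfaces of genus zero*, J. Differential Geom. 33 (1991).

[15] V. V. Uspenskij, *A selection theorem for C-spaces*, Topology Appl. 85 (1998).

[16] T. Vrhovnik, *Every nonflat conformal minimal surface is homotopic to a proper one*, arXiv:2505.15352.
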